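\documentclass{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
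\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SSu}{SS}

\begin{document}
\title{Logarithmic asymptotics and Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the logarithmic terms in the expansions at infinity of the matrix coefficients of any irreducible admissible representation of a complex semisimple group. For integral infinitesimal character, they span the image of the homology of a Springer fiber of the Langlands dual group in the space of harmonic polynomials. The largest degree in the logarithms is the dimension of this fiber.

The proof computes the action of the center of $U(\fg)$ on the tensor products of an arbitrary simple module with finite-dimensional modules. In particular, we identify in every type the image of this center in the center of parabolic category $\mO$, which in type $A$ is due to Brundan and Stroppel. For other real groups we obtain an upper bound for the logarithmic terms.
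\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A matrix coefficient of a semisimple Lie group has a convergent expansion at infinity, in which powers of the boundary coordinates are multiplied by polynomials in their logarithms. The purpose of this note is to decide which polynomials occur. We give a complete answer for complex groups, in terms of Springer fibers of the dual group.

The same calculation also
\begin{enumerate}
\item describes the failure of the center of $U(\fg)$ to act semisimply on $F\otimes M$, for $M$ simple and $F$ finite-dimensional (Theorem \ref{intro:center});
\item determines the image of this center in the center of parabolic category $\mO$ (Corollary \ref{intro:parabolic}).
\end{enumerate}

To state the results, let $G=KAN$ be a connected real semisimple Lie group with finite center, and let $\pi$ be a $(\Lie(G)_\CC,K)$-module of finite length with contragredient $\pi^\vee$. By a theorem of Harish-Chandra (see \cite{CM82}), for $v\in\pi$ and $v^*\in\pi^\vee$ there is an expansion
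\begin{equation}\label{eq:expansion}
\langle\pi(\exp H)v,v^*\rangle=\sum_{\nu}e^{\nu(H)}\,p_\nu(H;v,v^*)
\end{equation}
on the open negative chamber of $\fa=\Lie(A)$. The $p_\nu$ are polynomials in $H$, that is, in the logarithms of the boundary coordinates $e^{\alpha(H)}$. Put
\[
\mL(\pi):=\text{the span of all the polynomials }p_\nu(-;v,v^*)\subset\CC[\fa].
\]

Suppose now that $G$ is complex, with Lie algebra $\fg$, Cartan subalgebra $\fh\cong\fa_\CC$, roots $\Phi$ and Weyl group $W$. An irreducible $\pi$ is then a simple Harish-Chandra bimodule over $U=U(\fg)$. Let $I\subset U$ be its right annihilator, and let $\lambda\in\fh^*$ be a dominant weight representing the infinitesimal character of $I$. Let $G_\lambda^\vee$ be the subgroup of the Langlands dual group whose roots are the coroots integral on $\lambda$, and let $\mB$ be its flag variety. We regard $H_*(\mB)$ as a space of polynomials on $\fh$.

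The primitive ideal $I$ determines a two-sided cell, and hence a special nilpotent element $e\in\Lie(G^\vee_\lambda)$, up to conjugacy (Definition \ref{dfn:e}). For integral $\lambda$, the orbit of $e$ is the Barbasch-Vogan dual \cite{BV85} of the dense orbit in the associated variety of $I$. Let $\mB_e\subset\mB$ be the Springer fiber, let $S=\Sym(\fh)$, and put
\[
\mH_e:=\im\big(H_*(\mB_e)\to H_*(\mB)\big)\subset\CC[\fh],\qquad
\fj_e:=\Ker\big(S\to H^*(\mB_e)\big).
\]

\begin{thm}[Theorem \ref{thm:complex}]\label{intro:complex}
For every irreducible admissible representation $\pi$ of a connected complex semisimple group,
\[
\mL(\pi)=\sum_{u\in W}u\cdot\mH_e .
\]
In particular, the largest degree of a polynomial occurring in \eqref{eq:expansion} is $\dim\mB_e$. If $\lambda$ is integral, then $\mL(\pi)=\mH_e$.
\end{thm}

We deduce this from an algebraic statement. Let $Z$ be the center of $U$. For a regular weight $\mu$, the Harish-Chandra homomorphism identifies the completion of $Z$ at the character $\chi_\mu$ with the completion of $S$ at the origin. Thus $S$ acts on every module with generalized infinitesimal character $\chi_\mu$.

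\begin{thm}[Theorem \ref{thm:center}]\label{intro:center}
Let $M$ be any $\fg$-module whose annihilator $I$ is primitive, and let $\lambda$ and $e$ be attached to $I$ as above. Let $\mu\in\lambda+\ZZ\Phi$ be dominant and regular. Then
\[
\bigcap_F\Ann_S\big((F\otimes M)_\mu\big)=\fj_e .
\]
Here $F$ runs through the finite-dimensional modules with weights in $\ZZ\Phi$, and $(-)_\mu$ is the summand with generalized infinitesimal character $\chi_\mu$.
\end{thm}

\begin{cor}[Corollary \ref{cor:parabolic}]\label{intro:parabolic}
Let $\fp\subset\fg$ be a parabolic subalgebra, and let $e$ lie in the Barbasch-Vogan dual of its Richardson orbit. The image of $Z$ in the center of the principal block of $\mO^{\fp}$ is isomorphic to the image of $H^*(\mB)\to H^*(\mB_e)$.
\end{cor}

\begin{rmk}
Two neighboring questions are not settled here. For a real group that is not complex we only prove an upper bound for $\mL(\pi)$ (Corollary \ref{cor:real}), and this bound is not always attained. We also do not determine the whole center of $\mO^\fp$ outside type $A$.
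\end{rmk}

Let us recall the closest earlier work. The general theory of \eqref{eq:expansion} and its relation to $\fn$-coinvariants are in \cite{CM82} and \cite[Chapter 4]{Wal88}. For spherical functions, the polynomials can be obtained from the Harish-Chandra series by a limiting procedure; see \cite{NPP14}. The expansion has geometric counterparts, given by nearby cycles \cite{ENV04} and by specialization along the Vinberg semigroup \cite{BZG22}, in which logarithms correspond to unipotent monodromy. We are not aware of a previous determination of $\mL(\pi)$ for a general irreducible $\pi$.

On the algebraic side, Kostant \cite{Kos75} found a polynomial equation for the action of $Z$ on $F\otimes M$, depending only on $F$ and on the infinitesimal character of $M$. When $I$ is a minimal primitive ideal, Theorem \ref{intro:center} follows from Soergel's Endomorphismensatz \cite{Soe90}. For $\mathfrak{sl}_n$, Khovanov \cite{Kho04} conjectured that the center of the principal block of $\mO^\fp$ is $H^*(\mB_e)$. This was proved by Brundan \cite{Bru08} and Stroppel \cite{Str09}, and their results contain Corollary \ref{intro:parabolic} in type $A$. The relation between Loewy lengths in category $\mO$ and Lusztig's $a$-function is studied in \cite{Irv85} and \cite{Maz10}.

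We now explain the proof. Soergel's description of category $\mO$ turns Theorem \ref{intro:center} into a question on $\mB$. A convolution of two intersection complexes decomposes as $\bigoplus_zV^z_{x,y}\otimes\IC_z$, and the Chern classes of the flag variety that has been integrated out act on the multiplicity spaces $V^z_{x,y}$.

\begin{thm}[Theorem \ref{thm:mult}]\label{intro:mult}
If $e$ is the special nilpotent element attached to the two-sided cell of $z$, then $\bigcap_{x,y}\Ann_S(V^z_{x,y})=\fj_e$.
\end{thm}

For one inclusion, we take vanishing cycles at a characteristic covector of $\IC_z$ lying over $e$. This realizes $V^z_{x,y}$ inside the cohomology of a complex supported on $\mB_e$. For the other, the relative hard Lefschetz theorem shows that some class of degree $\dim\mB_e$ acts nontrivially; compare its use for cells in \cite{EW21}. The annihilator is stable under the Weyl group, so we obtain the whole Springer representation in top degree. Kato's theorem \cite{Kat15} that the homology of a Springer fiber is generated in top degree then gives all lower degrees.

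\begin{eg}
Let $G=\mathrm{SL}_n(\CC)$ and let $\lambda$ be integral. Suppose that the associated variety of $I$ is the closure of the orbit of Jordan type $\eta=(\eta_1,\eta_2,\ldots)$. Then $e$ has the transposed type $\eta^t$. Divide $n$ variables into blocks of sizes $\eta_i$ and take the product of the Vandermonde determinants of the blocks. The space $\mL(\pi)$ is spanned by all derivatives of all such products. It has dimension $n!/\prod_j\eta^t_j!$ by \cite{DP81}, and its top degree is $\sum_i\binom{\eta_i}{2}$.

For $n=2$, a logarithm therefore occurs exactly when $\pi$ is infinite-dimensional. For instance, the functions on $\mathbb{P}^1(\CC)$ modulo constants have the matrix coefficient
\[
\frac32\int_{-1}^1x\,\frac{x\cosh t+\sinh t}{\cosh t+x\sinh t}\,dx=\frac{3(t\cosh t-\sinh t)}{\sinh^3t}.
\]
It contains the factor $t$, although the infinitesimal character is regular.
\end{eg}

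\subsection{Organization of the paper}
In \S\ref{sec:technical} we express $\mL(\pi)$ in algebraic terms. In \S\ref{sec:springer} we state the facts that we need on Springer fibers and cells. Theorem \ref{intro:mult} is proved in \S\ref{sec:mult}, and Theorem \ref{intro:center} is derived from it in \S\ref{sec:center}. We return to matrix coefficients in \S\ref{sec:log}.

\subsection{Convention}
Homology, cohomology and sheaves have complex coefficients. Outside \S\ref{sec:technical}, $\fg$ is a complex semisimple Lie algebra with Borel subalgebra $\fb=\fh\oplus\fn$ and opposite nilradical $\bar\fn$. The simple module $L(\nu)$ has highest weight $\nu-\rho$ and infinitesimal character $\chi_\nu$. A weight is \emph{dominant} if its pairing with a positive coroot is never a negative integer. A Harish-Chandra bimodule is a finitely generated $U$-bimodule whose adjoint action is locally finite.

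\section{Two technical lemmas}\label{sec:technical}
The lemmas of this section are versions of standard facts. We include proofs because we need to keep track of the polynomials, and not only of the exponents.

\subsection{Nilpotent parts}
Let $\fa$ be an abelian Lie algebra acting locally finitely on a complex vector space $E$. For $H\in\fa$ let $N_H$ be the nilpotent part of its action. The map $H\mapsto N_H$ is linear, and extends to an action of $\Sym(\fa_\CC)$ on $E$. We call it the \emph{nilpotent action}. Let $\mL(E)\subset\CC[\fa]$ be the span of the polynomials
\[
H\longmapsto\eta(\exp(N_H)x),\qquad x\in E,\ \eta\in E^*.
\]
The algebra $\Sym(\fa_\CC)$ also acts on $\CC[\fa]$ by differentiation. For an ideal $\fj$, let $\fj^\perp$ be the space of polynomials killed by $\fj$.

\begin{lem}\label{lem:perp}
Let $\fj$ be the annihilator of the nilpotent action on $E$. If $\fj$ has finite codimension, then $\mL(E)=\fj^\perp$.
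\end{lem}
\begin{proof}
Differentiating $\eta(\exp(N_H)x)$ by $\xi$ gives $\eta(\exp(N_H)\xi x)$. Consequently $\fj$ is the orthogonal of $\mL(E)$ for the pairing $(\xi,p)\mapsto(\xi p)(0)$, and $\mL(E)\subset\fj^\perp$. The pairing embeds $\fj^\perp$ in the dual of the finite-dimensional space $\Sym(\fa_\CC)/\fj$, and $\mL(E)$ already fills this dual.
\end{proof}

\subsection{Asymptotic expansions}
Let $G=KAN$ and $\pi$ be as in \eqref{eq:expansion}, and write $\fn_0=\Lie(N)_\CC$. The spaces $\pi/\fn_0^k\pi$ are finite-dimensional representations of the minimal parabolic subgroup $P\supset AN$.

\begin{lem}\label{lem:asymptotics}
We have $\mL(\pi)=\sum_{k\ge1}\mL(\pi/\fn_0^k\pi)$.
\end{lem}
\begin{proof}
For $H'\in\fa$ and a vector $X\in\fn_0$ of restricted root $\alpha$, uniqueness of \eqref{eq:expansion} gives
\begin{align*}
p_\nu(-;H'v,v^*)&=(\nu(H')+\partial_{H'})\,p_\nu(-;v,v^*),\\
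p_\nu(-;Xv,v^*)&=-p_{\nu-\alpha}(-;v,Xv^*).
\end{align*}
All exponents are obtained from a finite set, depending only on $\pi$, by adding sums of positive restricted roots \cite{CM82}. By the second formula, $v\mapsto p_\nu(-;v,v^*)$ factors through $\pi/\fn_0^k\pi$ for some $k$. By the first, $p_\nu(H;v,v^*)=\eta(\exp(N_H)\bar v)$, where $\bar v$ is the class of $v$ and $\eta=p_\nu(0;-,v^*)$. This proves one inclusion.

For the other, fix $k$, put $E=\pi/\fn_0^k\pi$, and take $v\in\pi$ and $\eta\in E^*$. Consider the induced representation consisting of functions $f:G\to E$ with $f(pg)=p\cdot f(g)$. Frobenius reciprocity maps $\pi$ to it, by $v\mapsto f_v$ with $f_v(1)=\bar v$. Let $\bar N$ be opposite to $N$. Choose $\varphi\in C_c^\infty(\bar N)$ of integral $1$ whose moments of orders $1,\ldots,m$ vanish in exponential coordinates. The functional
\[
\ell(f)=\int_{\bar N}\varphi(\bar n)\,\eta(f(\bar n))\,d\bar n
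\]
is a smooth vector of the dual induced representation. For $a=\exp(tH)$, with $H$ in a compact subset of the open negative chamber, $a^{-1}\bar na$ tends to $1$ exponentially fast as $t\to+\infty$. Taylor's formula gives
\[
\ell(a\cdot f_v)=\int_{\bar N}\varphi(\bar n)\,\eta\big(a\cdot f_v(a^{-1}\bar na)\big)\,d\bar n=\eta(a\cdot\bar v)+O(e^{-ct}),
\]
and $c$ can be made as large as we like by increasing $m$.

We now use \cite[Theorem 4.4.3]{Wal88}. It says that the matrix coefficient of a fixed $K$-finite vector and a smooth vector $\ell$ has an asymptotic expansion of the form \eqref{eq:expansion} along these rays, whose polynomials have bounded degree and depend continuously on $\ell$. For $K$-finite $\ell$, the polynomials of $\ell(a\cdot f_v)$ belong to $\mL(\pi)$. By density this holds for every smooth $\ell$. For $m$ large, the estimate above shows that the polynomials $\eta(\exp(N_H)\bar v_\nu)$ are among them, where $\bar v_\nu$ runs through the generalized weight components of $\bar v$. Their sum is $\eta(\exp(N_H)\bar v)$.
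\end{proof}

\section{Springer fibers and cells}\label{sec:springer}
Fix a dominant $\lambda\in\fh^*$, with integral root system $\Phi_\lambda$ and integral Weyl group $W_\lambda$. The group $G^\vee_\lambda$ is connected reductive with roots $\Phi_\lambda^\vee\subset\fh$, and the characters of its maximal torus span $\fh$. Chern classes give an isomorphism
\[
C:=S/(S_+^{W_\lambda})\cong H^*(\mB).
\]
Dually, $H_*(\mB)$ is the space of $W_\lambda$-harmonic polynomials on $\fh$, with cap product given by differentiation. For a nilpotent element $e$ we have $\mH_e=\fj_e^\perp$.

Let $A(e)$ be the component group of the centralizer of $e$, and let $d_e=\dim\mB_e$. We normalize the Springer correspondence so that the regular orbit gives the trivial representation.

\begin{thm}\label{thm:springer}
(1) (\cite{Spr78}, \cite{HS77}) The representation $H_{2d_e}(\mB_e)^{A(e)}$ of $W_\lambda$ is irreducible, and the map $H_*(\mB_e)\to H_*(\mB)$ is $W_\lambda$-equivariant.

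(2) (Top-term generation, \cite{Kat15}) The module $H_*(\mB_e)^{A(e)}$ is generated by $H_{2d_e}(\mB_e)^{A(e)}$ over $\CC[W_\lambda]\ltimes S$, where $S$ acts by cap product.
\end{thm}

\begin{cor}\label{cor:generation}
Let $\mH\subset\mH_e$ be a graded subspace, stable under $W_\lambda$ and under differentiation. If $\mH$ contains a nonzero polynomial of degree $d_e$, then $\mH=\mH_e$.
\end{cor}
\begin{proof}
The connected group $G_\lambda^\vee$ acts trivially on $H_*(\mB)$, so $\mH_e$ is the image of $H_*(\mB_e)^{A(e)}$. By Theorem \ref{thm:springer}(1), $\mH$ contains the whole part of $\mH_e$ of degree $d_e$. Now apply (2).
\end{proof}

For $z\in W_\lambda$, let $\IC_z$ be the perverse intersection complex of the corresponding Schubert variety in $\mB$. Lusztig's $a(z)$ is the largest degree of a structure constant $h_{x,y,z}$ of the Kazhdan-Lusztig basis. Equivalently, it is the largest $i$ such that $\IC_z[-i]$ is a summand of a convolution of two perverse intersection complexes. The two-sided cell of $z$ has a special representation, which is the Springer representation $H_{2d_e}(\mB_e)^{A(e)}$ for a unique nilpotent orbit $\mathbb{O}_z\ni e$. Here $\mathbb{O}_1$ is the regular orbit. Using an invariant form, we regard a covector of $\mB$ at a point $b$ as an element of the nilradical of the Borel subalgebra $b$.

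\begin{thm}\label{thm:cells}
(1) (\cite{Lus84}, \cite{Lus85}) For $e\in\mathbb{O}_z$ we have $a(z)=d_e$.

(2) (\cite{BB85}, \cite{Jos85}, \cite{Hot84}, \cite{BV82}) The image of the singular support $\SSu(\IC_z)$ under the moment map is contained in $\overline{\mathbb{O}}_z$ and meets $\mathbb{O}_z$.
\end{thm}

\begin{dfn}\label{dfn:e}
Let $I\subset U$ be a primitive ideal with infinitesimal character $\chi_\lambda$, and let $\mu\in\lambda+\ZZ\Phi$ be dominant and regular. By Duflo's theorem and the translation principle, there is $z\in W_\lambda$ such that the translate $T_\mu^\lambda L(z\mu)$ is simple with annihilator $I$; see \cite{Jan83}. The two-sided cell of $z$ depends only on $I$ and $\lambda$. We say that $e$ is \emph{attached to} $I$ if $e\in\mathbb{O}_z$.
\end{dfn}

\section{Multiplicity spaces on flag varieties}\label{sec:mult}
\subsection{Set-up}
Let $\mS$ be the category of finite direct sums of shifts of the $\IC_y$, where we allow morphisms of all cohomological degrees. For $\mF\in\mS$ and $\xi\in S$, let $\xi_\mF$ be the endomorphism given by cup product. For a simple reflection $s\in W_\lambda$, let $\varpi_s$ be the corresponding $\mathbb{P}^1$-fibration of $\mB$, and put $\Theta_s=\varpi_s^*\varpi_{s,*}$. By \cite{Soe90}, hypercohomology is a fully faithful functor from $\mS$ to $C$-modules, and there are natural isomorphisms
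\begin{equation}\label{eq:theta}
H^*(\Theta_s\mF)\cong C\otimes_{C^s}H^*(\mF).
\end{equation}
Define a functor from $\mS$ to vector spaces by
\[
m_z(\mF):=\bigoplus_i\Hom(\IC_z,{}^pH^i\mF).
\]
It is one-dimensional on $\IC_z$, and zero on $\IC_y$ for $y\neq z$.

\begin{dfn}\label{dfn:jz}
Let $\fj_z\subset S$ be the set of $\xi$ such that $m_z(\Theta(\xi_\mF))=0$ for every $\mF\in\mS$ and every composite $\Theta=\Theta_{s_1}\cdots\Theta_{s_r}$, $r\ge0$. It is a homogeneous ideal.
\end{dfn}

Let $p,q:\mB\times\mB\to\mB$ be the first and second projections. For $x\in W_\lambda$, let $\mathbf{IC}_x$ be the perverse intersection complex of the corresponding $G^\vee_\lambda$-orbit closure in $\mB\times\mB$. Put
\[
\mK_{x,y}:=\mathbf{IC}_x\otimes q^*\IC_y[-\dim\mB],\qquad V^z_{x,y}:=m_z(p_*\mK_{x,y}).
\]
Over a translate of the big cell in the second factor, the group action identifies $\mK_{x,y}$ with the exterior product of the intersection complexes of two Schubert varieties. In particular, it is a semisimple perverse sheaf of geometric origin, and the decomposition theorem gives
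\begin{equation}\label{eq:decomposition}
p_*\mK_{x,y}\cong\bigoplus_{w\in W_\lambda}V^w_{x,y}\otimes\IC_w.
\end{equation}
We let $\xi\in S$ act on $V^z_{x,y}$ through cup product with $q^*\xi$ on $\mK_{x,y}$.

A composite $\Theta$ is convolution with the direct image of the constant sheaf on a Bott-Samelson variety. This kernel is a sum of shifts of the $\mathbf{IC}_x$, and every $\mathbf{IC}_x$ occurs for some $\Theta$. Therefore
\begin{equation}\label{eq:jz}
\fj_z=\bigcap_{x,y}\Ann_S(V^z_{x,y}).
\end{equation}

\begin{thm}\label{thm:mult}
For $e\in\mathbb{O}_z$ we have $\fj_z=\fj_e$.
\end{thm}

The proof rests on three lemmas.

\subsection{Vanishing cycles}
\begin{lem}\label{lem:upper}
We have $\fj_e\subset\fj_z$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:cells}(2), the covectors lying in $\mathbb{O}_z$ form a nonempty open subset of $\SSu(\IC_z)$. So we can choose such a covector that is generic in the conormal bundle of a Schubert cell. The ideal $\fj_e$ depends only on the orbit of $e$, so we may call this covector $e$. Let $b\in\mB$ be its base point.

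Choose a holomorphic function $f$ near $b$ with $f(b)=0$ and $df(b)=e$, whose restriction to the cell has a nondegenerate critical point at $b$. Let $\Psi(\mF)$ be the stalk at $b$ of the perverse vanishing cycles $\phi_f\mF$. This is the Morse group functor. It sends perverse sheaves constructible along Schubert cells to vector spaces in degree zero, and $\Psi(\IC_z)\neq0$ because $e\in\SSu(\IC_z)$. In particular, $H^i\circ\Psi\cong\Psi\circ{}^pH^i$. So \eqref{eq:decomposition} gives an isomorphism of $S$-modules
\begin{equation}\label{eq:morse}
H^*\Psi(p_*\mK_{x,y})\cong\bigoplus_wV^w_{x,y}\otimes\Psi(\IC_w),
\end{equation}
where $S$ acts on the right through the spaces $V^w_{x,y}$.

Vanishing cycles commute with proper direct image and with cup product by classes on the ambient space. Hence the left side of \eqref{eq:morse} is
\[
H^*(\mB,\mathcal{G}),\qquad\mathcal{G}:=(\phi_{f\circ p}\mK_{x,y})|_{\{b\}\times\mB},
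\]
with $S$ acting through $H^*(\mB)$.

We claim that $\mathcal{G}$ is supported on $\mB_e$. Stratify $\mB\times\mB$ by the intersections of the $G_\lambda^\vee$-orbits with the inverse images of Schubert cells under $q$. This is locally a product of two Schubert stratifications, and $\mK_{x,y}$ is constructible for it. If $\mathcal{G}_{b'}\ne0$, then $d(f\circ p)$ at $(b,b')$ belongs to $\SSu(\mK_{x,y})$ by \cite[\S8.6]{KS90}. It is therefore conormal to the stratum through $(b,b')$. This stratum contains $(B'\cdot b)\times\{b'\}$, where $B'$ is the stabilizer of $b'$. So $e$ is orthogonal to $\Lie(B')$, which says that $b'\in\mB_e$.

Thus $H^*(\mB)$ acts on $H^*(\mB,\mathcal{G})$ through $H^*(\mB_e)$. By \eqref{eq:morse}, $\fj_e$ kills $V^z_{x,y}\otimes\Psi(\IC_z)$, and hence $V^z_{x,y}$. We conclude by \eqref{eq:jz}.
\end{proof}

\subsection{The lower bound}
\begin{lem}\label{lem:lefschetz}
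If $\ell\in\fh$ is the class of an ample line bundle on $\mB$, then $\ell^{d_e}\notin\fj_z$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:cells}(1), there are $x,y$ such that $V^z_{x,y}$ is nonzero in degree $d_e$. The class $q^*\ell$ is ample relative to $p$. The relative hard Lefschetz theorem \cite[6.2.10]{BBD82} gives an isomorphism
\[
(q^*\ell)^{d_e}:{}^pH^{-d_e}(p_*\mK_{x,y})\xrightarrow{\ \sim\ }{}^pH^{d_e}(p_*\mK_{x,y}).
\]
Applying $\Hom(\IC_z,-)$, we see that $\ell^{d_e}$ acts nontrivially on $V^z_{x,y}$.
\end{proof}

\begin{lem}\label{lem:W}
The ideal $\fj_z$ is stable under $W_\lambda$.
\end{lem}
\begin{proof}
Let $s$ be a simple reflection, $\alpha\in\fh$ the corresponding root of $G^\vee_\lambda$, and $\partial_s(g)=(g-sg)/\alpha$. Let $\mF\in\mS$ and $D=H^*(\mF)$. The standard adjunction maps are the $C$-linear maps
\begin{align*}
i&:D\to C\otimes_{C^s}C\otimes_{C^s}D,& d&\mapsto\tfrac12(\alpha\otimes1\otimes d+1\otimes1\otimes\alpha d),\\
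r&:C\otimes_{C^s}C\otimes_{C^s}D\to D,& f\otimes g\otimes d&\mapsto f\,\partial_s(g)\,d.
\end{align*}
By \eqref{eq:theta} and full faithfulness, they are morphisms between $\mF$ and $\Theta_s\Theta_s\mF$. Multiplication by $\xi$ on the middle factor is $\Theta_s(\xi_{\Theta_s\mF})$, so
\[
r\circ\Theta_s(\xi_{\Theta_s\mF})\circ i=(\alpha\,\partial_s\xi)_\mF=(\xi-s\xi)_\mF.
\]
Apply $m_z\circ\Theta$ for an arbitrary composite $\Theta$. If $\xi\in\fj_z$, the middle morphism on the left becomes zero, by Definition \ref{dfn:jz} for the pair $(\Theta\Theta_s,\Theta_s\mF)$. So $\xi-s\xi\in\fj_z$, and hence $s\xi\in\fj_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The space $\fj_z^\perp$ is graded and stable under differentiation. It is contained in $\mH_e$ by Lemma \ref{lem:upper}, is nonzero in degree $d_e$ by Lemma \ref{lem:lefschetz}, and is $W_\lambda$-stable by Lemma \ref{lem:W}. Corollary \ref{cor:generation} gives $\fj_z^\perp=\mH_e=\fj_e^\perp$. Both ideals are homogeneous, so they are equal.
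\end{proof}

\section{The center on tensor products}\label{sec:center}
For $\nu\in\fh^*$, define $\iota_\nu:Z\to S=\CC[\fh^*]$ by $\iota_\nu(\zeta)(\gamma)=\chi_{\nu+\gamma}(\zeta)$. Then
\begin{equation}\label{eq:iota}
\iota_{u\nu}=u\circ\iota_\nu\qquad(u\in W).
\end{equation}
For regular $\nu$, this map induces an isomorphism from the completion of $Z$ at $\chi_\nu$ onto the completion $\hat S$ of $S$ at $0$.

Fix a dominant regular $\mu\in\lambda+\ZZ\Phi$. In this section $S$ acts through $\iota_\mu^{-1}$ on modules with generalized infinitesimal character $\chi_\mu$. Let $\mO_\mu$ be the block of category $\mO$ with simple objects $L(w\mu)$, $w\in W_\lambda$. Write $P(w\mu)$ for their projective covers and $\theta_s$ for the wall-crossing functors, which are self-adjoint. We use the following results, which do not require $\mu$ to be integral.

\begin{thm}\label{thm:soergel}
(1) (\cite{BG80}) If $F$ has weights in $\ZZ\Phi$, then the endofunctor $(F\otimes-)_\mu$ of $\mO_\mu$ is a direct sum of summands of composites of the $\theta_s$. Every such composite is a summand of a functor of this form.

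(2) (\cite{Soe90}) The action of $S$ on $\mO_\mu$ factors through $C$. There is a $C$-linear functor $\VV$ from $\mO_\mu$ to $C$-modules, fully faithful on projectives, with $\VV P(w\mu)\cong H^*(\IC_w)$ and $\VV\circ\theta_s\cong C\otimes_{C^s}\VV$.
\end{thm}

\begin{thm}\label{thm:center}
Let $M$ be a $\fg$-module whose annihilator is a primitive ideal $I$ with infinitesimal character $\chi_\lambda$, and let $e$ be attached to $I$. Then
\[
\bigcap_F\Ann_S\big((F\otimes M)_\mu\big)=\fj_e,
\]
where $F$ runs through the finite-dimensional modules with weights in $\ZZ\Phi$.
\end{thm}
\begin{proof}
Write $\fj(M)$ for the left side. It is defined because $Z$ acts on each $F\otimes M$ through a finite-dimensional quotient \cite{Kos75}.

[\emph{Step 1: Reduction to a simple module in $\mO_\mu$.}]
The annihilator of $F\otimes M$ in $U$ is the kernel of the map $U\to\mathrm{End}(F)\otimes U/I$ given by the coproduct. So $\fj(M)$ depends only on $I$, and we may take $M=T^\lambda_\mu L$ with $L=L(z\mu)$ as in Definition \ref{dfn:e}. By adjunction, $L$ embeds in $T_\lambda^\mu M$. Since $\mu-\lambda\in\ZZ\Phi$, each of $M$ and $L$ is a submodule of the tensor product of the other with a finite-dimensional module whose weights lie in $\ZZ\Phi$. Hence $\fj(M)=\fj(L)$.

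[\emph{Step 2: Reduction to projectives.}]
By Theorem \ref{thm:soergel}(1), $\xi\in\fj(L)$ if and only if $\xi$ kills $\theta L$ for all composites $\theta$ of wall-crossing functors. This holds if and only if $\xi$ kills $\Hom(P,\theta L)$ for all such $\theta$ and all projective $P$. As $\xi$ is central, its action on this space may be computed through the endomorphism $\xi_P$ of $P$. Let $\theta'$ be the composite in the reverse order. Under the adjunction
\[
\Hom(P,\theta L)\cong\Hom(\theta'P,L),
\]
the action of $\xi$ becomes precomposition with $\theta'(\xi_P)$.

[\emph{Step 3: Passing to the flag variety.}]
By Theorem \ref{thm:soergel}(2) and \eqref{eq:theta}, the category of projectives in $\mO_\mu$ is $C$-linearly equivalent to $\mS$, with $\theta_s$ corresponding to $\Theta_s$. The functor $P\mapsto\Hom(P,L)^*$ corresponds to $m_z$. Indeed, both are linear functors that are one-dimensional on the indecomposable object indexed by $z$ and zero on the others. So both give the same simple module over the endomorphism algebra of the sum of the indecomposables. Step 2 now says that $\fj(L)=\fj_z$, and Theorem \ref{thm:mult} finishes the proof.
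\end{proof}

\begin{cor}
In the setting of Theorem \ref{thm:center}, the largest Jordan block of the Casimir operator on the modules $(F\otimes M)_\mu$ has size $\dim\mB_e+1$.
\end{cor}
\begin{proof}
Under $\iota_\mu$, the Casimir operator minus its eigenvalue is $\gamma\mapsto2(\mu,\gamma)+(\gamma,\gamma)$. The quadratic term is invariant, so it vanishes in $C$. Since $\mu$ is dominant and regular, the linear term is a positive multiple of an ample class on $\mB$. On $\mB_e$, its $d_e$-th power is nonzero and the next power vanishes.
\end{proof}

\begin{cor}\label{cor:parabolic}
Take $\lambda=\mu=\rho$. Let $\fp\supset\fb$ be parabolic, and let $e$ lie in the Barbasch-Vogan dual of the Richardson orbit of $\fp$. The image of $Z$ in the center of the principal block of $\mO^\fp$ is $S/\fj_e$.
\end{cor}
\begin{proof}
Let $M=U\otimes_{U(\fp)}\CC$. Its annihilator is completely prime \cite{Con74} and contains $\Ker\chi_\rho$, so it is primitive. Its associated variety is the closure of the Richardson orbit, and so $e$ is attached to it \cite{BV85}. The modules $(F\otimes M)_\rho$ lie in the principal block of $\mO^\fp$, and every indecomposable projective of the block is a summand of one of them. Now apply Theorem \ref{thm:center}. The images of $Z$ and $S$ agree, since both are dense in $\hat S$.
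\end{proof}

\section{Logarithms in matrix coefficients}\label{sec:log}
\subsection{From the center to the Cartan subalgebra}
Let $\widetilde\mO$ be the category of finitely generated $\fg$-modules on which $\fb$ acts locally finitely. On an object of $\widetilde\mO$, we now let $S$ act by the nilpotent action of \S\ref{sec:technical} for $\fh$. This action commutes with $\fg$ and with all morphisms.

For a weight $\nu$ put $\hat M(\nu)=U\otimes_{U(\fb)}(\CC_{\nu-\rho}\otimes\hat S)$, where $\fh$ acts on $\hat S$ by multiplication.

\begin{thm}[\cite{BG80}, \cite{Soe86}]\label{thm:equivalence}
Let $\nu$ be dominant and regular. The functor $X\mapsto X\otimes_U\hat M(\nu)$ is an equivalence from the Harish-Chandra bimodules with adjoint weights in $\ZZ\Phi$ that are killed on the right by a power of $\Ker\chi_\nu$, to the objects of $\widetilde\mO$ with generalized weights in $\nu-\rho+\ZZ\Phi$.
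\end{thm}

Since $\mathrm{ad}(\fh)$ is semisimple on $X$, the nilpotent action on $X\otimes_U\hat M(\nu)$ is multiplication on the factor $\hat S$. Hence the equivalence carries the right action of $\zeta\in Z$ to the nilpotent action of $\iota_\nu(\zeta)$.

\begin{prop}\label{prop:bimodule}
Let $Y$ be a Harish-Chandra bimodule whose right annihilator is a primitive ideal $I$ with infinitesimal character $\chi_\lambda$, and let $e$ be attached to $I$. Then
\[
\bigcap_{Q\in\widetilde\mO}\Ann_S(Y\otimes_UQ)=\bigcap_{u\in W}u\cdot\fj_e.
\]
\end{prop}
\begin{proof}
Every $Q$ is a direct sum of modules with generalized weights in a single coset of $\ZZ\Phi$. Only the cosets $u\lambda-\rho+\ZZ\Phi$, $u\in W$, contribute, since $Y\otimes_UQ$ depends only on $Q/(\Ker\chi_\lambda)Q$. This coset and the ideal $u\cdot\fj_e$ depend only on $uW_\lambda$. Choose the representative $u$ that sends the positive roots of $\Phi_\lambda$ to positive roots. Then $u\mu$ is dominant and regular, for $\mu$ as in \S\ref{sec:center}. It suffices to show that the intersection over the modules $Q$ belonging to this coset is $u\cdot\fj_e$.

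By Theorem \ref{thm:equivalence}, these modules are the $Q=X\otimes_U\hat M(u\mu)$. By the same theorem and \eqref{eq:iota},
\[
\Ann_S(Y\otimes_UQ)=u\cdot\Ann_S(Y\otimes_UX),
\]
where on the right $S$ acts through $\iota_\mu^{-1}$ and the right action of $Z$.

For $F$ with weights in $\ZZ\Phi$, consider the bimodule $U\otimes F$, with left action on $U$ and diagonal right action. Put
\[
X_{F,n}=(U\otimes F)/(U\otimes F)(\Ker\chi_\mu)^n.
\]
These are among the bimodules $X$, and every $X$ is a quotient of one of them. For $n$ large, the right module $Y\otimes_UX_{F,n}$ is $(Y\otimes F)_\mu$. We turn right modules into left modules by the Chevalley anti-involution, which fixes $Z$ pointwise and preserves every primitive ideal. Theorem \ref{thm:center} then gives $\bigcap_X\Ann_S(Y\otimes_UX)=\fj_e$, as required.
\end{proof}

\subsection{The case of complex groups}
\begin{thm}\label{thm:complex}
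Let $G$ be a connected complex semisimple group with Lie algebra $\fg$, and let $\pi$ be an irreducible admissible representation, viewed as a Harish-Chandra bimodule. Let $e$ be attached to its right annihilator. Then
\[
\mL(\pi)=\sum_{u\in W}u\cdot\mH_e.
\]
\end{thm}
\begin{proof}
We choose the Iwasawa decomposition so that $\Lie(N)_\CC$ acts by left multiplication by $\bar\fn$ and right multiplication by $\fn$, and $H\in\fh\cong\fa_\CC$ acts by $y\mapsto Hy+yH$. The asserted space is graded and $W$-stable, so it is unaffected by these normalizations. The quotients in Lemma \ref{lem:asymptotics} are cofinal with the spaces
\[
E_{j,k}=\pi/(\bar\fn^j\pi+\pi\fn^k).
\]
Since $\mathrm{ad}(\fh)$ is semisimple, the nilpotent part of the action of $H\in\fa_\CC$ on $E_{j,k}$ is twice that of left multiplication by $H$.

Put $Q_k=U/(U\fn^k+U\Ker\chi_\lambda)$. The module $Q_1$ is induced from a finite-dimensional $\fb$-module, and $Q_k$ has a finite filtration by quotients of $Q_1$. So $Q_k\in\widetilde\mO$. Moreover, $\pi\otimes_UQ_k=\pi/\pi\fn^k$, and this module also belongs to $\widetilde\mO$. For any $Q'\in\widetilde\mO$ we have $\bigcap_j\bar\fn^jQ'=0$, by considering generalized weights. Hence an element of $S$ kills all the $E_{j,k}$, through the left action, if and only if it kills all the $\pi\otimes_UQ_k$.

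For any $Q\in\widetilde\mO$, the module $Q/(\Ker\chi_\lambda)Q$ is a quotient of a finite sum of copies of some $Q_k$. By Proposition \ref{prop:bimodule}, the common annihilator of the $E_{j,k}$ is therefore $\bigcap_uu\cdot\fj_e$. This ideal is homogeneous, so the factor $2$ does not change it. It has finite codimension, and Lemmas \ref{lem:perp} and \ref{lem:asymptotics} give
\[
\mL(\pi)=\Big(\bigcap_uu\cdot\fj_e\Big)^\perp=\sum_uu\cdot\mH_e.\qedhere
\]
\end{proof}

The top degree of $\mH_e$ is $d_e$, because a component of $\mB_e$ has nonzero class in $H_*(\mB)$. For integral $\lambda$ we have $W_\lambda=W$, so $\mH_e$ is $W$-stable. This proves the remaining assertions of Theorem \ref{intro:complex}.

\subsection{The case of real groups}
Let $G=KAN$ be any connected real semisimple Lie group with finite center, and put $\fg=\Lie(G)_\CC$. Take $\fh=\mathfrak{t}\oplus\fa_\CC$, where $\mathfrak{t}$ is a complexified Cartan subalgebra of the centralizer of $A$ in $K$, and choose $\fb\supset\fn_0=\Lie(N)_\CC$. We regard polynomials on $\fa$ as polynomials on $\fh$ that are constant along $\mathfrak{t}$.

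\begin{cor}\label{cor:real}
Let $\pi$ be an irreducible admissible representation of $G$, and let $e$ be attached to $I=\Ann_U(\pi^\vee)$. Then $\mL(\pi)\subset\sum_{u\in W}u\cdot\mH_e$. In particular, all polynomials in \eqref{eq:expansion} have degree at most $\dim\mB_e$.
\end{cor}
\begin{proof}
The space $J=\bigcup_k(\pi/\fn_0^k\pi)^*$ is a $\fg$-submodule of the algebraic dual of $\pi$. It is killed by $I$, locally finite over $\fb$, and semisimple over $\mathfrak{t}$. Each finitely generated submodule $Q\subset J$ lies in $\widetilde\mO$ and equals $(U/I)\otimes_UQ$. By Proposition \ref{prop:bimodule}, the homogeneous ideal $\bigcap_uu\cdot\fj_e$ kills $J$, and hence every $\pi/\fn_0^k\pi$. The claim follows from Lemma \ref{lem:asymptotics}.
\end{proof}

\begin{rmk}
The inclusion can be strict. For a discrete series representation of $\mathrm{SL}_2(\mathbb{R})$ we have $e=0$, but its matrix coefficients contain no logarithms.
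\end{rmk}

\end{document}
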